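\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sesq}{Sesq}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\codim}{codim}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textsc{Subtle characteristic classes for arbitrary Hermitian forms}}
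\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We decompose the motive of the Nisnevich classifying space $BU(h)$ for an arbitrary non-degenerate hermitian form $h$ of a separable quadratic extension, with integral coefficients and in every characteristic. It is a direct sum of geometric motives indexed by $m\geq 0$, compatibly with the cup product, and the $m$th summand is an iterated extension of the monomials of degree $m$ in $\dim h$ invertible motives. We prove that the motive of $BU(h)$ is a direct sum of invertible motives if and only if the anisotropic part of $h$ has dimension at most $2$. In this range we describe the motivic cohomology ring by subtle characteristic classes. The case of the split form, with $\Z/2$-coefficients and in characteristic different from $2$, is a theorem of Tanania.
\end{abstract}

\section{Introduction}

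A linear algebraic group $G$ has both an \textit{\'etale} and a \textit{Nisnevich} classifying space. The first does not change when $G$ is twisted by a torsor. The second, denoted by $BG$, does change, and its motivic cohomology provides finer invariants of torsors. This approach is due to Smirnov and Vishik \cite{SV}, who computed the cohomology of $BG$ for split orthogonal groups and called its generators \textit{subtle Stiefel-Whitney classes}. Split spin groups and even Clifford groups were treated in \cite{T2} and \cite{T3}.

The unitary case was opened by Tanania in \cite{T}. Let $E/k$ be a quadratic extension in characteristic different from $2$, let $h$ be the split hermitian form of dimension $n$, and let $N$ be the cone of the transfer from the unit motive to the motive of $\Spec E$. The main result of that paper, \cite[Theorem 6.3]{T}, describes the motivic cohomology of $BU(h)$ with $\Z/2$-coefficients as a direct sum indexed by the monomials in classes $c_1,\dots,c_n$, each monomial having coefficients in the cohomology of a tensor power of $N$. The proof lifts classes along Gysin sequences by degree considerations, which depend on $h$ being split.

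Here we remove the hypotheses on the form, on the coefficients and on the characteristic. A diagonalisation of an arbitrary $h$ gives $n$ affine quadrics, hence $n$ invertible motives $e_1,\dots,e_n$. We show in Theorem \ref{main} that there is an integral decomposition
$$M(BU(h))\cong\bigoplus_{m\geq 0}\Gamma_m(h),$$
compatible with the cup product, in which $\Gamma_m(h)$ is an iterated extension of the motives $e_1^{\otimes i_1}\otimes\dots\otimes e_n^{\otimes i_n}$ with $i_1+\dots+i_n=m$. The summand $\Gamma_1(h)$ is $M(Y_h)\otimes N(1)[2]$, where $Y_h$ is the variety of non-isotropic lines. One would like these extensions to split, so that Tanania's formula holds for every form. We show that this is false and find the exact range in which such a formula exists. By Theorems \ref{split} and \ref{sharp}, $M(BU(h))$ is a direct sum of invertible motives if and only if the anisotropic part of $h$ has dimension at most $2$. In that range we obtain the cohomology ring, and in characteristic different from $2$ we express its groups modulo $2$ through Milnor $K$-theory. Outside that range we do not evaluate the cohomology groups of $\Gamma_m(h)$ in closed form; already for $m=1$ they involve the motivic cohomology of the variety of isotropic lines of $h$.

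The main step is to put a grading on the motive of $U(h)$ as an \textit{algebra}, so that it passes to the bar construction. The underlying filtration is modelled on Miller's \cite{M}; an additive motivic version for $GL_n$ is due to Gant \cite{G}. To control the multiplication we spread the unitary group over the affine space of all forms, degenerate ones included. Over this base, all morphisms which could violate the grading vanish. The idea of splitting a filtration by naturality in the vector space comes from the use of Weiss calculus in \cite{A}. The vanishing is suggested by Laumon's homogeneous Fourier transform \cite{La} and by Kondo's evaluation of Gauss sums over $GL_n$ \cite{Ko}, but we prove it directly.

The paper is organised as follows. Section 2 fixes the notation. Section 3 contains the vanishing result, and section 4 applies it to the unitary group. In section 5 we collect what we need on affine quadrics and \v{C}ech simplicial schemes. The decomposition of $M(BU(h))$ is proved in section 6, and in section 7 we decide when it refines to a sum of invertible motives. Section 8 gives applications to the Witt index and to motives of torsors.

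\section{Notation}

Let $k$ be any field and $E$ an \'etale quadratic $k$-algebra, with conjugation $z\mapsto\bar z$. We allow $E=k\times k$ in order to extend scalars freely. Fix $\theta\in E$ with $\theta+\bar\theta=1$. Schemes are quasi-projective over the base field.

For a scheme $X$, let $\DM(X)$ be the symmetric monoidal stable $\infty$-category of modules over the integral motivic cohomology spectrum \cite{Sp}. Its unit is $T$. We use the six operations \cite{CD,Sp}, in particular base change, localisation, homotopy invariance and the formula $f_\#=f_!(d)[2d]$ for $f$ smooth of relative dimension $d$. An object vanishes if it does so over all residue fields. We write $M(Y)=f_\#T$ for a smooth $f:Y\to X$, and $T_Z=i_!T$ for a locally closed $i:Z\to X$. Algebras are associative in the sense of \cite{Lu}.

We put $\Hom^*(K,K')=\bigoplus_p\Hom(K,K'[p])$. The cohomology $H(K)$ of a motive over $k$ is the sum of the groups $\Hom(K,T(w)[p])$; we call $(w)[p]$ the bidegree and $w$ the weight. For a smooth scheme $X$ these are the higher Chow groups, so Bloch's localisation theorem \cite{Bl} gives
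\begin{equation}\label{supp}
\Hom^*_{\DM(X)}(T_Z,T(w))=0\quad\text{for } w<\codim_XZ.
\end{equation}
An object is \textit{built from} a family if it lies in the thick subcategory generated by that family. It is an \textit{iterated extension} of a finite list if it has a finite filtration whose successive cones are the members of the list. Statements with $\Z/2$-coefficients refer to modules over the mod $2$ spectrum. All integral decompositions pass to that category by change of coefficients.

If $E'$ is a finite \'etale $k$-algebra, an $E'$-bundle on $B$ is a vector bundle on $B\times\Spec E'$, regarded also as a vector bundle on $B$. Its rank on $B\times\Spec E'$ need not be constant, unless we specify a rank. For an $E$-bundle $U$, let $U^\dagger$ be the bundle of conjugate-linear forms on $U$. Then $\Sesq(U)=\Hom_E(U,U^\dagger)$ is the bundle of sesquilinear forms. It contains the bundle $\Herm(U)$ of hermitian ones, and
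$$\sigma:\Sesq(U)\to\Herm(U),\qquad\chi\mapsto\chi+\chi^\dagger,$$
is surjective, with section given by multiplication by $\theta$.

The letter $h$ denotes a non-degenerate hermitian form on a free $E$-module $V$ of rank $n$, and $\widetilde h(v)=h(v,v)$ is the associated quadratic form over $k$. Let $Y_h\subset R_{E/k}\mathbb P(V)$ be the open subscheme of lines on which $h$ is non-degenerate. We put $\HF=\la1,-1\ra$. If $E$ is a field, then $h\cong r\HF\perp h_{an}$ with $h_{an}$ anisotropic, and $r$ is the Witt index. The Nisnevich classifying space $BG$ is the simplicial bar construction, so that $M(BG)=T\otimes_{M(G)}T$. Finally,
$$N=\Cone(T\to M(\Spec E)),\qquad R_C=\Cone(T(1)[2]\to M(C))$$
for a smooth conic $C$, both maps being fundamental classes. Modulo $2$, the motive $N$ is the one called $N_>$ in \cite{T}.

\section{Motives over spaces of sesquilinear forms}

For a regular function $\lambda$ on a scheme $Y$, define
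$$\Psi(\lambda)=\Cone\big(M(\{\lambda\neq0\})\to M(Y\times\Gm)\big)\in\DM(Y)$$
by means of the map $y\mapsto(y,\lambda(y))$. This construction commutes with pullbacks. It plays the role of an additive character, and the next lemma is the corresponding orthogonality relation (compare \cite{La}).

\begin{lem}\label{psi}
Let $u:\bV\to\bV'$ be a surjection of vector bundles over $B$ and $\lambda$ a linear form on $\bV$. Let $B_1\subset B$ be the closed subscheme over which $\lambda$ vanishes on $\ker u$, and $\lambda'$ the induced form on $\bV'|_{B_1}$. Then $u_\#\Psi(\lambda)\cong i_*\Psi(\lambda')$, where $i:\bV'|_{B_1}\to\bV'$ is the inclusion.
\end{lem}
\begin{proof}
Over $B\setminus B_1$ the map $(u,\lambda):\bV\to\bV'\times\mathbb A^1$ is a surjection of vector bundles. There, both $\{\lambda\neq0\}$ and $\bV\times\Gm$ are affine bundles over $\bV'\times\Gm$, so $u_\#\Psi(\lambda)$ vanishes. Over $B_1$ it is $u_\#u^*\Psi(\lambda')\cong\Psi(\lambda')$. We conclude by localisation.
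\end{proof}

We call a morphism of bundles an \textit{embedding} if it is injective on every fibre.

\begin{lem}\label{flags}
Let $U$ and $U'$ be $E'$-bundles on $B$, and let $J$ be the extension by zero of $T$ from the open subscheme of embeddings in $\Hom_{E'}(U,U')$. Then $J$ is built from the objects $f_{X*}T$, where $X$ is a connected component of a scheme of chains of $E'$-subbundles $0=U_0\subset\dots\subset U_s\subset U$, with $s\geq0$, and
$$f_X:\Hom_{E'}(U/U_s,U')_X\to\Hom_{E'}(U,U')$$
is the natural proper morphism.
\end{lem}
\begin{proof}
Let $f_X^\circ$ be the restriction of $f_X$ to the embeddings of $U/U_s$. We show that $f^\circ_{X!}T$ is built from the stated objects, by induction on the rank of $U/U_s$ over $\mathcal O_X$. The lemma is the case $s=0$. Stratify the complement of the embeddings by the rank of the kernel. Taking the kernel as $U_{s+1}/U_s$ identifies each stratum with a disjoint union of sources of morphisms $f^\circ_{X'}$, for which $U/U_{s+1}$ has smaller rank. Since $f_{X!}=f_{X*}$, the localisation triangles give the claim.
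\end{proof}

Now let $U$ be an $E$-bundle of rank $m$. We denote by $J_U\in\DM(\Sesq(U))$ the extension by zero of $T$ from the non-degenerate forms. Every linear form on $\Sesq(U)$ can be written uniquely as
$$\lambda(\chi)=\mathrm{Tr}_{E/k}\,\mathrm{tr}(\chi\xi),\qquad\xi\in\Hom_E(U^\dagger,U).$$
The \textit{rank} of $\lambda$ at a point is half the rank of $\xi$ over the residue field. It is subadditive in $\lambda$. We call $\lambda$ \textit{non-degenerate} at the point if $\xi$ is invertible there.

\begin{prop}\label{key}
Let $B$ be smooth, $U$ an $E$-bundle of rank $m$ on $B$, and $Y\subset B$ a locally closed subscheme. Let $\lambda$ be a linear form on $\Sesq(U)|_Y$ and $i:\Sesq(U)|_Y\to\Sesq(U)$ the inclusion. Then
$$\Hom^*(i_!\Psi(\lambda),J_U(w))=0$$
in each of the following cases:\\
1) $\lambda$ is degenerate at every point of $Y$, and $w$ is arbitrary;\\
2) $\lambda$ is non-degenerate at every point of $Y$, and $w<\codim_BY+m(m-1)$.
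\end{prop}
\begin{proof}
By localisation, we may replace $Y$ by the strata of a stratification. We may also replace $B$ by an open neighbourhood of $Y$.

1) We may assume that $Y$ is reduced and affine and that $\xi$ has constant rank. Then $U|_Y=U'\oplus U''$, where $U'$ is the image of $\xi$ and $U''$ is non-zero at every point. Let $B'\to B$ be the smooth scheme parametrising decompositions $U=U'\oplus U''$ into $E$-subbundles with $U''\neq0$. The inclusion of $Y$ lifts to $B'$, and the exceptional pullback of $J_U$ to $B'$ is a shifted twist of its ordinary pullback. By adjunction, we may therefore assume that the decomposition exists over $B$.

Let $q:\Hom_E(U,U^\dagger)\to\Hom_E(U',U^\dagger)$ be the restriction. Since $\lambda(\chi)$ depends only on $\chi|_{U'}$, the object $i_!\Psi(\lambda)$ is a pullback along $q$. So it is enough to prove that $q_*J_U=0$. The degenerate locus $\Sigma$ is stable under multiplication of $\chi|_{U''}$ by $\mathbb A^1$, and it contains the zero section $\{\chi|_{U''}=0\}$ of $q$. Thus $q|_\Sigma$ is an $\mathbb A^1$-homotopy equivalence over its target. Hence $q_*T\to q_*T_\Sigma$ is an isomorphism, and its fibre $q_*J_U$ vanishes.

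2) We may assume that $Y$ is closed and that $U$ has a basis $u_1,\dots,u_m$. Let $Fl\to B$ parametrise flags $0=P_0\subset\dots\subset P_m=U^\dagger$, with $P_j$ an $E$-subbundle of rank $j$. It is smooth and projective of relative dimension $m(m-1)$. Consider the vector bundles
$$\bV=\bigoplus_jP_j=\{\chi:\chi(u_j)\in P_j\text{ for all }j\},\qquad\bD=\bigoplus_jP_j/P_{j-1}$$
over $Fl$, the surjection $\nu:\bV\to\bD$ and the proper map $f:\bV\to\Sesq(U)$. A form in $\bV$ is non-degenerate exactly when $\chi(u_j)$ generates $P_j/P_{j-1}$ for every $j$, and then it determines the flag. Hence $J_U\cong f_*\nu^*J'$, where $J'$ is the extension by zero of $T$ from the locus of $m$-tuples of generators in $\bD$.

Write $\lambda(\chi)=\sum_j\mathrm{Tr}_{E/k}\,\xi_j(\chi(u_j))$, where $\xi_1,\dots,\xi_m$ is a basis of the dual of $U^\dagger|_Y$. The form $\lambda$ vanishes on $\ker\nu$ if and only if $\xi_j(P_{j-1})=0$ for all $j$, that is, if and only if $P_j=\bigcap_{l>j}\ker\xi_l$ for all $j$. This condition defines a section $Y'\subset Fl$ over $Y$, of codimension $\codim_BY+m(m-1)$. By adjunction and Lemma \ref{psi}, the group in the statement is
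$$\Hom^*(i'_*\Psi(\lambda'),J'(w)),\qquad i':\bD|_{Y'}\to\bD.$$

Regard $\bD$ as an $E^m$-bundle of rank one. Its generators are the embeddings of the trivial $E^m$-bundle of rank one, whose schemes of chains are finite \'etale. By Lemma \ref{flags}, $J'$ is built from objects $g_*T$ with $g:\bD'\to\bD$ and $\bD'$ smooth over $Fl$. The object $g^*i'_*\Psi(\lambda')$ is built from objects $T_Z$ and $T_Z(1)$, where $Z\subset\bD'$ is locally closed and lies over $Y'$. Such a $Z$ has codimension greater than $w$, so \eqref{supp} completes the proof.
\end{proof}

\section{A grading on the motive of the unitary group}

In this section we work over the affine space $\bS=\Sesq(V)$. For a point $\chi$ of $\bS$ we write $\eta=\sigma(\chi):V\to V^\dagger$. This hermitian form may be degenerate.

The operation $x\circ y=x+y-x\eta y$ makes $\Hom_E(V^\dagger,V)$ a monoid with unit $0$ and anti-automorphism $x\mapsto x^\dagger$. The map $x\mapsto1-x\eta$ is multiplicative. If $x^\dagger\circ x=0$, then $1-x\eta$ is invertible, so $x$ also has the right inverse $-(1-x\eta)^{-1}x$. Therefore
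$$\cG_V=\{(\chi,x):x+x^\dagger=x^\dagger\eta x\}$$
is a group scheme over $\bS$. Its fibre at $\chi=\theta h$ is identified with $U(h)$ by $x\mapsto1-xh$.

For a free submodule $\iota:W\to V$, let $\cG_W$ be the pullback to $\bS$ of the analogous group scheme over $\Sesq(W)$. The formula $x\mapsto\iota x\iota^\dagger$ defines a homomorphism $\cG_W\to\cG_V$. If $h|_W$ is non-degenerate, its fibre at $\theta h$ is the usual inclusion $U(h|_W)\subset U(h)$.

Let $Gr_m(W)$ be the Weil restriction of the Grassmannian of rank $m$ submodules of $W$, with tautological $E$-bundle $U$, and put $d_m=m^2+\dim Gr_m(W)$. We have morphisms
$$\bS\xleftarrow{\ p\ }Gr_m(W)\times\bS\xrightarrow{\ \rho\ }\Herm(U)\xleftarrow{\ \sigma\ }\Sesq(U),\qquad\rho(U,\chi)=\sigma(\chi|_U),$$
where $\rho$ and $\sigma$ are surjections of vector bundles over $Gr_m(W)$. Define
$$\Lambda^m_W=p_*\rho^*\sigma_*J_U(d_m)[2d_m]\in\DM(\bS).$$
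Thus $\Lambda^0_W=T$, and $\Lambda^m_W=0$ if $m$ exceeds the rank of $W$.

\begin{prop}\label{filt}
The group scheme $\cG_W$ is smooth over $\bS$, and $M(\cG_W)\in\DM(\bS)$ is an iterated extension of the objects $\Lambda^m_W$.
\end{prop}
\begin{proof}
Everything is pulled back from $\Sesq(W)$, so we may take $W=V$. Equip $V\oplus V^\dagger$ with the hermitian form $((v,\phi),(w,\psi))\mapsto\phi(w)+\overline{\psi(v)}$. Let $\cL$ be the variety of its totally isotropic subbundles of rank $n$. It is a form of $Gr(n,2n)$, so it is smooth and projective of dimension $n^2$. The complements of the graph of $\chi$ are the submodules $\{(-x\phi,\phi-\chi x\phi):\phi\in V^\dagger\}$, and such a submodule is totally isotropic exactly when $x+x^\dagger=x^\dagger\eta x$. Hence there is an open immersion $j:\cG_V\to\cL\times\bS$, whose image consists of the pairs $(L,\chi)$ with $L$ transversal to the graph of $\chi$. In particular $\cG_V$ is smooth, and $M(\cG_V)$ is the pushforward of $j_!T(n^2)[2n^2]$.

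Stratify $\cL$ by the rank $m$ of the projection $L\to V$. The stratum $\cL_m$ is the vector bundle $\ker\sigma$ over $Gr_m(V)$, a pair $(U,s)$ corresponding to
$$L=\{(u,\phi):u\in U,\ \phi|_U=s(u)\}.$$
(When $E$ is split, this is the usual description of the strata in a Grassmannian.) So $\cL_m$ is smooth of dimension $d_m$. Let $i_m:\cL_m\times\bS\to\cL\times\bS$ be the inclusion. By localisation, $M(\cG_V)$ is an iterated extension of the $*$-pushforwards to $\bS$ of the objects $i_m^!j_!T(n^2)[2n^2]$.

We claim that the natural map $i_m^*j_!T\otimes i_m^!T\to i_m^!j_!T$ is an isomorphism. Taking graphs makes $\bS$ an open subscheme of $Gr_n(V\oplus V^\dagger)$, and we may prove the claim for the transversality locus in $\cL\times Gr_n(V\oplus V^\dagger)$. Zariski locally on $\cL$, the bundle $L$ is the image of a fixed submodule under a family of $E$-linear automorphisms. After applying this family, $j_!T$ is pulled back from the second factor. The claim is then relative purity for an immersion of smooth schemes over that factor.

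Thus $i_m^!j_!T(n^2)[2n^2]\cong i_m^*j_!T(d_m)[2d_m]$. The submodule attached to $(U,s)$ is transversal to the graph of $\chi$ exactly when $\chi|_U-s$ is non-degenerate. So $i_m^*j_!T$ is the pullback of $J_U$ along $(U,s,\chi)\mapsto\chi|_U-s$. This map identifies $\cL_m\times\bS$ with the fibre product of $\rho$ and $\sigma$. By smooth base change, the $m$th piece is $\Lambda^m_V$.
\end{proof}

We now introduce the subcategories which separate these pieces. Let $X$ be smooth over $k$, let $\pi:X\times\bS\to\bS$ be the projection, and let $\varphi:X\times\bS\to\bV$ be a morphism of vector bundles over $X$, not necessarily of constant rank. We say that $\varphi$ has \textit{level} $\leq l$ if, at every geometric point of $X$, each linear form on $\bS$ which factors through $\varphi$ has rank at most $l$. Let $\cE_l\subset\DM(\bS)$ consist of the objects built from
$$\pi_\#T_{\ker\varphi}(l),\qquad\varphi\text{ of level}\leq l.$$
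Taking the product of the schemes $X$ and the direct sum of the bundles $\bV$, we find
\begin{equation}\label{mult}
T\in\cE_0,\qquad\cE_l\otimes\cE_{l'}\subset\cE_{l+l'}.
\end{equation}
Replacing $X$ by $X\times\mathbb P^1$ shows that $\cE_l(1)\subset\cE_l$.

\begin{prop}\label{eff}
The object $\Lambda^m_W$ belongs to $\cE_m$.
\end{prop}
\begin{proof}
Apply Lemma \ref{flags} to $J_U$ over $Gr_m(W)$, and let $X$ be one of the resulting schemes of chains. The components of its geometric fibres are products of two flag varieties of $m$-dimensional spaces. So $X$ is smooth and projective over $k$, of dimension
$$d\leq\dim Gr_m(W)+m(m-1)=d_m-m.$$
Over $X$, the map $\sigma$ sends $\Hom_E(U/U_s,U^\dagger)$ onto the kernel of $\Herm(U)\to\Herm(U_s)$. Indeed, write locally $U=U_s\oplus U'$. A form $\eta$ in the kernel is the image of the form which equals $0$ on $U_s\times U$, $\eta$ on $U'\times U_s$ and $\theta\eta$ on $U'\times U'$.

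By homotopy invariance and proper base change, $\Lambda^m_W$ is therefore built from the objects
$$\pi_*T_{\ker\varphi}(d_m)\cong\pi_\#T_{\ker\varphi}(d_m-d)[-2d],$$
where $\varphi:X\times\bS\to\Herm(U_s)$ sends $\chi$ to $\sigma(\chi|_{U_s})$. As $\varphi$ factors through $\Sesq(U)$, it has level $\leq m$. Since $d_m-d\geq m$, these objects lie in $\cE_m$.
\end{proof}

\begin{prop}\label{orth}
If $K\in\cE_l$ and $l\neq m$, then $\Hom^*(K,\Lambda^m_W)=0$.
\end{prop}
\begin{proof}
Let $\varphi:X\times\bS\to\bV$ have level $\leq l$, and let $\Omega$ be the complement of its kernel. Then $\pi_\#T_{\ker\varphi}$ is the cone of $M(\Omega)\to M(X\times\bS)$. If $X'\to X$ is the bundle of lines in $\bV^\vee$, the open subscheme $\{(s,\chi):s(\varphi(\chi))\neq0\}$ of $X'\times\bS$ is an affine bundle over $\Omega$. Cover $X'$ by open sets trivialising $\mathcal O(1)$ and apply Mayer-Vietoris. Since $\Psi(0)$ contains $T$ as a summand, we are reduced to
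$$K=\pi_\#\Psi(\lambda)(l),$$
where $X$ is smooth and connected and $\lambda$ is a linear form on $X\times\bS$ of rank at most $l$ everywhere.

Put $B=X\times Gr_m(W)$ and pull $\rho$ and $\sigma$ back to $B$. By adjunction, base change and Lemma \ref{psi},
$$\Hom^*(K,\Lambda^m_W)\cong\Hom^*(\sigma^*\rho_\#\Psi(\lambda),J_U(d_m-l))\cong\Hom^*(i_*\Psi(\lambda_1),J_U(d_m-l)).$$
Here $\lambda_1$ is a linear form on $\Sesq(U)$ over a closed subscheme $B_1\subset B$, and $\lambda(\chi)=\lambda_1(\chi|_U)$ there. Let $B_2\subset B_1$ be the open locus where $\lambda_1$ is non-degenerate. Its complement contributes nothing, by 1) of Proposition \ref{key}.

At a point of $B_2$, the map $\xi:V^\dagger\to V$ representing $\lambda$ has image $U$, so $\lambda$ has rank $m$. Hence $B_2$ is empty if $l<m$. In any case $U$ is determined by $\lambda$, so $B_2\to X$ is injective on geometric points and $\codim_BB_2\geq d_m-m^2$. If $l>m$, we get
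$$d_m-l<d_m-m\leq\codim_BB_2+m(m-1),$$
and 2) of Proposition \ref{key} applies.
\end{proof}

In what follows, graded objects are indexed by the non-negative integers. Their tensor product adds degrees, and the direct sum of the components is a symmetric monoidal functor preserving colimits.

\begin{thm}\label{graded}
There is a graded algebra $\Lambda(h)$ in $\DM(k)$ and an isomorphism of algebras
$$M(U(h))\cong\bigoplus_{m=0}^n\Lambda^m(h),$$
with $\Lambda^0(h)=T$ and $\Lambda^1(h)\cong M(Y_h)\otimes N(1)[1]$. The augmentation $M(U(h))\to T$ and the map $M(U(h'))\to M(U(h))$, for a non-degenerate subform $h'$, come from morphisms of graded algebras.
\end{thm}
\begin{proof}
By Propositions \ref{eff} and \ref{orth}, the filtration of Proposition \ref{filt} splits. Let $\mathcal P$ be the class of graded objects $K=(K^m)$ of $\DM(\bS)$, with finitely many non-zero components, such that $K^m\in\cE_m$ and $\Hom^*(\cE_l,K^m)=0$ for $l\neq m$. It contains $\Lambda_W=(\Lambda_W^m)$ for every $W$.

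Let $K_1,\dots,K_s,K\in\mathcal P$, with $s\geq0$. By \eqref{mult}, the component of degree $l$ of $K_1\otimes\dots\otimes K_s$ lies in $\cE_l$. So the space of graded maps $K_1\otimes\dots\otimes K_s\to K$ is equivalent to the space of all maps between the direct sums. In other words, the direct sum functor is fully faithful on the $\infty$-operad spanned by $\mathcal P$. Algebra structures on the sums of objects of $\mathcal P$, and morphisms between such algebras, therefore lift uniquely to graded ones. We apply this to the algebras $M(\cG_W)$, to their augmentations and to $M(\cG_W)\to M(\cG_V)$. By uniqueness, the graded algebra $\Lambda_W$ is pulled back from $\Sesq(W)$. We define $\Lambda(h)$ as the fibre of $\Lambda_V$ at $\theta h$.

It remains to identify $\Lambda^1(h)$. If $U$ has rank one, then $\Herm(U)$ is a line bundle, $\Sesq(U)=\Herm(U)\otimes_kE$, and $\sigma$ is the trace. The degenerate locus $\Sigma$ is defined by the norm and is finite over $\Herm(U)$. Over the zero section it is a nilpotent thickening, and over the complement $\Herm(U)^\circ$ it is $\Herm(U)^\circ\times\Spec E$. Hence $\sigma_*J_U=\Cone(T\to\sigma_*T_\Sigma)[-1]$ is the extension by zero of $N[-1]$ from $\Herm(U)^\circ$. Since $p_*(d_1)[2d_1]=p_\#(1)[2]$, the formula follows.
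\end{proof}

\section{Affine quadrics and \v{C}ech simplicial schemes}

For a smooth scheme $Z$, let $\X_Z$ be the motive of its \v{C}ech simplicial scheme and put $\Y_Z=\Cone(\X_Z\to T)$. Recall that $-\otimes\Y_Z$ is a symmetric monoidal localisation, which kills the motive of every smooth scheme mapping to $Z$. If $K_F=0$ for every field $F$ with $Z(F)\neq\emptyset$, then $K\otimes M(Z)=0$, so $K\cong K\otimes\Y_Z$.

Let $q$ be an even-dimensional quadratic form with non-degenerate polar form, and $a\in k^\times$. Let $A$ be the affine quadric $\{q=a\}$, and put $e(q,a)=\Cone(M(A)\to T)$. Parts 1) and 3) of the next proposition are due to Bachmann \cite{B}, who works in characteristic different from $2$ and inverts the exponential characteristic. We adapt his method to our setting.

\begin{prop}\label{quad}
The following statements hold:\\
1) $e(q\perp xy,a)\cong e(q,a)(1)[2]$;\\
2) if $q(v)=a$, if $Q$ is the projective quadric of $q$, of dimension $d$, and if $Q_v$ is its section by $v^\perp$, then
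$$e(q,a)\cong\Cone\big(M(Q_v)\oplus T(d)[2d]\to M(Q)\big)(1)[2],$$
the map being given by the inclusion and the fundamental class;\\
3) $e(q,a)$ is invertible.
\end{prop}
\begin{proof}
1) The function $x$ on $\{q+xy=a\}$ is an affine bundle over $\Gm$, and its zero fibre is $A\times\mathbb A^1$. Compare the Gysin triangle of this fibre with that of $0\in\mathbb A^1$.

2) The quadric $Q'=\{q=az^2\}$ is smooth and $A=Q'\setminus Q$. The lines on $Q'$ through $[v:1]$ are parametrised by the smooth quadric $Q_v$, in which they meet $Q$. This point, this family of lines and the fundamental class give Rost's decomposition $M(Q')\cong T\oplus M(Q_v)(1)[2]\oplus T(d+1)[2d+2]$ (see \cite{EKM}). Substitute it in the Gysin triangle $M(A)\to M(Q')\to M(Q)(1)[2]$ and remove the summand $T$ given by $v$.

3) The Gysin triangle shows that $e=e(q,a)$ is dualisable. We prove that $K=\Cone(e^\vee\otimes e\to T)$ vanishes, by induction on $\dim q$ and over all fields. If $\dim q=0$, then $e=T$. Suppose that $A(k)\neq\emptyset$. By 1) and induction, $K$ vanishes wherever $q$ is isotropic, so $K\cong K\otimes\Y_Q$. By 2),
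\begin{equation}\label{loc}
e\otimes\Y_Q\cong\Y_Q(d+1)[2d+3].
\end{equation}
This object is invertible in the localisation, so $K=0$. For general $A$, the case just treated gives $K\cong K\otimes\Y_A$. Since $e\otimes\Y_A\cong\Y_A$, again $K=0$.
\end{proof}

For a diagonalisation $h=\la a_1,\dots,a_n\ra$ we put
$$h^{(i)}=\la a_1,\dots,a_i\ra,\qquad e_i=e(\widetilde{h^{(i)}},a_i).$$
For $\ii=(i_1,\dots,i_n)\in\Z_{\geq0}^n$ we write $e^\ii=e_1^{\otimes i_1}\otimes\dots\otimes e_n^{\otimes i_n}$ and $|\ii|=i_1+\dots+i_n$.

\begin{cor}\label{ei}
Let $h=r\HF\perp\la b_1,\dots,b_t\ra$, with $t\geq1$, be diagonalised in this order. Then:\\
1) for $i\leq2r+1$, the motive $e_i$ is $N(i)[2i]$ if $i$ is odd and $T(i)[2i]$ if $i$ is even;\\
2) for $2\leq j\leq t$, write $e_{2r+j}=f_j(2r+2)[4r+4]$. Then $f_2\cong R_C$, where $C$ is the conic of the quaternion algebra $(E/k,-b_1b_2)$. For $j\geq3$, the motive $f_j$ has no cohomology in weights $\leq0$ over any extension of $k$.
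\end{cor}
\begin{proof}
Each $\HF$ contributes two hyperbolic planes to $\widetilde h$, which we remove by 1) of Proposition \ref{quad}. Then 1) follows from 2) of that proposition with $Q=\Spec E$.

For $f_2$, the quadric $Q$ is a surface of trivial discriminant and $Q_v\cong C$. A ruling makes $Q$ a projective line bundle over $C$ with section $Q_v$. Pullback of cycles identifies $M(C)(1)[2]$ with $\Cone(M(Q_v)\to M(Q))$ and preserves fundamental classes. So $f_2\cong R_C$ (compare \cite{Sh}). For $j\geq3$, the quadrics $Q_v\subset Q$ have dimension at least $3$. They are geometrically connected, with Picard groups freely generated by the hyperplane class, so the inclusion is an isomorphism on cohomology in weights $\leq1$.
\end{proof}

The last lemma of this section will serve to obstruct decompositions. It is in the spirit of \cite{B} and \cite{Vi}, and part 2) uses the invariant of Rost's degree formula for curves.

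\begin{lem}\label{iso}
Take $\Z/2$-coefficients. Let $Z$ be smooth and projective, with all closed points of even degree, and put $\Y=\Y_Z$. Then:\\
1) for $s\geq0$, the group $\Hom(\Y,\Y(w)[2w+s])$ is $\Z/2$ if $w=s=0$ and is zero otherwise;\\
2) if a smooth conic $C$ maps to $Z$, the map $R_C\to T$ induced by $M(C)\to T$ stays non-zero after tensoring with $\Y$;\\
3) if $Z$ is a quadric of dimension at least $3$, then $\Y$ has no cohomology in weights $\leq1$.
\end{lem}
\begin{proof}
Write $Ch$ for Chow groups modulo $2$. By duality, $\Hom(T(w)[2w],M(Z^j)[s])$ is zero for $s>0$ and is $Ch_w(Z^j)$ for $s=0$. The simplicial filtration then shows that $\Hom(T(w)[2w],\X_Z[s])=0$ for $s>0$, and that
$$\Hom(T(w)[2w],\X_Z)=\mathrm{coker}\big(p_{1*}-p_{2*}:Ch_w(Z^2)\to Ch_w(Z)\big).$$

1) The group in question equals $\Hom(T,\Y(w)[2w+s])$. By the above, it is a quotient of $\Hom(T,T(w)[2w+s])$. For $w=s=0$ it is the cokernel of the degree $Ch_0(Z)\to\Z/2$, which is the zero map.

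2) Otherwise $R_C\to T$ lifts to $\X_Z$. The lift of $M(C)\to T$ to $\X_Z$ is unique, so the image of $[C]$ in $\Hom(T(1)[2],\X_Z)$ would vanish. On a projective scheme without closed points of odd degree, the Euler characteristic of the structure sheaf of a curve defines a homomorphism $Ch_1\to\Z/2$. It commutes with pushforward, by \cite[Example 15.1.5]{F}. So it factors through the cokernel above, and it takes the value $1$ on $[C]$. This is a contradiction.

3) In weights $\leq1$, the integral cohomology of $Z^{j+1}$ consists of $\Z$, $k^\times$ and $\mathrm{Pic}(Z^{j+1})=\Z^{j+1}$. The first two cosimplicial groups are constant. The third has normalised complex $\Z\xrightarrow{\sim}\Z$. Hence $\X_Z\to T$ is an isomorphism on cohomology in these weights, integrally and so modulo $2$.
\end{proof}

\section{The motive of $BU(h)$}

We can now prove the main result. Define the graded motive $\Gamma(h)=T\otimes_{\Lambda(h)}T$. By the normalised bar construction, its component $\Gamma_m(h)$ is an iterated extension of the motives $\Lambda^{m_1}(h)\otimes\dots\otimes\Lambda^{m_s}(h)[s]$, where the $m_j$ are positive with sum $m$.

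\begin{thm}\label{main}
For every non-degenerate hermitian form $h$ of dimension $n$, over any field $k$, there is an isomorphism in $\DM(k)$
$$M(BU(h))\cong\bigoplus_{m\geq0}\Gamma_m(h)$$
with the following properties:\\
1) $\Gamma_0(h)=T$ and $\Gamma_1(h)\cong M(Y_h)\otimes N(1)[2]$;\\
2) the diagonal $\Delta$ maps $\Gamma_m(h)$ to $\bigoplus_l\Gamma_{m-l}(h)\otimes\Gamma_l(h)$;\\
3) for every diagonalisation of $h$ and $m,n\geq1$ there are distinguished triangles
$$\Gamma_m(h^{(n-1)})\to\Gamma_m(h)\to\Gamma_{m-1}(h)\otimes e_n\to\Gamma_m(h^{(n-1)})[1],$$
whose second arrow is $(1\otimes c_n)\Delta$ for a morphism $c_n:\Gamma_1(h)\to e_n$;\\
4) $\Gamma_m(h)$ is an iterated extension of the invertible motives $e^\ii$ with $|\ii|=m$, so it is compact.\\
In particular, $H(BU(h))=\bigoplus_mH(\Gamma_m(h))$, and this is a grading of the cohomology ring.
\end{thm}
\begin{proof}
The decomposition and 1) follow from Theorem \ref{graded}, since the direct sum functor commutes with relative tensor products.

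Write $G=U(h)$, $\Lambda=\Lambda(h)$ and $\Gamma=\Gamma(h)$. For a graded left $\Lambda$-module $K$, the augmentation gives a natural graded map
\begin{equation}\label{coact}
T\otimes_\Lambda K=T\otimes_\Lambda\Lambda\otimes_\Lambda K\to T\otimes_\Lambda T\otimes_\Lambda K=\Gamma\otimes(T\otimes_\Lambda K).
\end{equation}
For $K=T$, it is obtained from $G\to\Spec k$ by taking homotopy quotients by left and right translations. This is the diagonal $BG\to BG\times BG$, which proves 2).

For 3), put $G'=U(h^{(n-1)})$, $\Lambda'=\Lambda(h^{(n-1)})$ and $A=\{\widetilde h=a_n\}$. The group $G(F)$ acts transitively on $A(F)$ for every extension $F/k$. This is Witt's theorem \cite[Chapter 7]{S} if $E\otimes F$ is a field, and linear algebra otherwise. So the orbit map $G\to A$ of the last basis vector is a $G'$-torsor with Nisnevich local sections. Its \v{C}ech nerve is the bar construction of $G'$ acting on $G$. By descent, the graded left $\Lambda$-module
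$$D=\Lambda\otimes_{\Lambda'}T$$
has direct sum $M(A)$. We have $D_0=T$, so $\bigoplus_{m>0}D_m\cong e_n[-1]$. The latter motive is invertible, so it has endomorphism ring $\Z$ and is indecomposable. Now $D_1$ is the cone of $\Lambda^1(h^{(n-1)})\to\Lambda^1(h)$. Over an algebraic closure, $Y_h$ is an affine bundle over $\mathbb P^{n-1}$, and these two motives are sums of $n-1$ and $n$ Tate motives respectively. Thus $D_1\neq0$. It follows that $D_1\cong e_n[-1]$ and $D_m=0$ for $m\geq2$.

A graded module $K$ concentrated in one degree $m$ is trivial, that is, restricted along the augmentation. Indeed, the composite of module maps
\begin{equation}\label{triv}
K\to T\otimes_\Lambda K\to(T\otimes_\Lambda K)_m
\end{equation}
is an isomorphism. So there is a triangle of graded modules $D\to T\to e_n$, where $e_n$ is a trivial module placed in degree $1$. Applying $T\otimes_\Lambda-$, we obtain a triangle of graded motives
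$$\Gamma(h^{(n-1)})\to\Gamma\xrightarrow{\ g\ }\Gamma\otimes e_n.$$
The naturality of \eqref{coact} gives $(\Delta\otimes1)g=(1\otimes g)\Delta$. Applying the counit $\varepsilon:\Gamma\to T$ to the middle factor, we get $g=(1\otimes c_n)\Delta$ with $c_n=(\varepsilon\otimes1)g$. This proves 3).

Statement 4) follows from 3) by induction on $n+m$. By 2) of Proposition \ref{quad}, $\Gamma_m(h)$ is then built from motives $M(X)(m)$ with $X$ smooth. So it has no cohomology in weights less than $m$, and the product of the groups $H(\Gamma_m(h))$ is finite in each bidegree.
\end{proof}

Applying the theorem to the subforms, we get \textit{subtle characteristic classes} $c_i:\Gamma_1(h^{(i)})\to e_i$. The next result says that all the extensions in 4) are controlled by the case $m=1$.

\begin{prop}\label{mono}
Suppose that each $c_i$ extends to a morphism $c_i:\Gamma_1(h)\to e_i$. Then the products $c^\ii=(c_1^{\otimes i_1}\otimes\dots\otimes c_n^{\otimes i_n})\circ\Delta$, formed with the iterated diagonal, give isomorphisms
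$$\Gamma_m(h)\cong\bigoplus_{|\ii|=m}e^\ii.$$
The same implication holds after applying an exact symmetric monoidal functor.
\end{prop}
\begin{proof}
We use induction on $n+m$, the cases $n=0$ and $m=0$ being clear. The components with $i_n=0$ restrict to an isomorphism on $\Gamma_m(h^{(n-1)})$. Hence they split the triangle in 3) of Theorem \ref{main}. The components with $i_n>0$ form the composite of the second arrow of that triangle with the isomorphism $\Gamma_{m-1}(h)\otimes e_n\cong\bigoplus_{i_n>0}e^\ii$. So the total map is an isomorphism.
\end{proof}

\section{Decomposition into invertible motives}

We first split off the part of $\Gamma_1(h)$ which comes from hyperbolic planes. This is the weight argument of \cite{T}, applied to morphisms with values in the $e_i$.

\begin{lem}\label{hyp}
In the situation of Corollary \ref{ei}, the classes $c_i$ with $i\leq2r+1$ extend uniquely to $\Gamma_1(h)$. Moreover,
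$$\Gamma_1(h)\cong e_1\oplus\dots\oplus e_{2r+1}\oplus P(2r+2)[4r+4],$$
where $P$ has a filtration with first term $f_2$ and subsequent cones $f_3,\dots,f_t$ (and $P=0$ if $t=1$).
\end{lem}
\begin{proof}
Let $i\leq2r+1$ and $j>i$. By Corollary \ref{ei}, $e_i$ is built from $T(i)$ and $M(\Spec E)(i)$, while $e_j$ has no cohomology in weight $i$ over $k$ or over $E$. Thus $\Hom^*(e_j,e_i)=0$. Both assertions now follow from the triangles $\Gamma_1(h^{(j-1)})\to\Gamma_1(h^{(j)})\to e_j$.
\end{proof}

From now on $E$ is a field and $n\geq1$.

\begin{thm}\label{split}
Suppose that $\dim h_{an}\leq2$. If $n$ is odd, put $R=T$. If $n$ is even, write $h=r\HF\perp\la b_1,b_2\ra$ and put $R=R_C$, where $C$ is the conic of $(E/k,-b_1b_2)$. Then in $\DM(k)$
$$M(BU(h))\cong\bigoplus_{\ii\in\Z^n_{\geq0}}N^{\otimes\sum_{l\ odd}i_l}\otimes R^{\otimes i_n}\Big(\sum_lli_l\Big)\Big[2\sum_lli_l\Big].$$
With coefficients in $\Z$ or $\Z/2$, the motivic cohomology ring is
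$$H(BU(h))=\bigoplus_{\ii\in\Z^n_{\geq0}}H\big(N^{\otimes\sum_{l\ odd}i_l}\otimes R^{\otimes i_n}\big)\cdot c_1^{i_1}\cdots c_n^{i_n},$$
where $c_l$ has bidegree $(l)[2l]$ and $xc^\ii\cdot yc^{\mathbf j}=(x\otimes y)c^{\ii+\mathbf j}$.
\end{thm}
\begin{proof}
Write $h$ as in Corollary \ref{ei} with $t\leq2$. By Lemma \ref{hyp}, the classes $c_1,\dots,c_{n-1}$ extend to $\Gamma_1(h)$, on which $c_n$ is already defined. So Proposition \ref{mono} applies. The product formula follows from the definition of $c^\ii$, as the diagonal is coassociative and cocommutative.
\end{proof}

For the split form we have $R=T$. Reducing modulo $2$ and using \cite[Section 5]{T}, one recovers \cite[Theorem 6.3]{T}. The coefficient groups are equally explicit in the remaining case.

\begin{cor}\label{explicit}
Suppose that $\mathrm{char}\,k\neq2$, $E=k(\sqrt\alpha)$ and $h_{an}=\la b_1,b_2\ra$. Put $\beta=-b_1b_2$. Let $L_1$ and $L_2$ be the quotients of $K^M(k)/2$ by the annihilators of $\{\alpha\}$ and $\{\alpha,\beta\}$ respectively. With $\Z/2$-coefficients there are isomorphisms of $K^M(k)/2$-modules
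$$H(N^{\otimes a}\otimes R^{\otimes b})\cong H(T)\oplus\bigoplus_{i=1}^aL_1\cdot\mu_i\oplus\bigoplus_{j=1}^b(L_2\cdot\gamma_j\oplus L_2\cdot\delta_j),$$
where $\mu_i$, $\gamma_j$ and $\delta_j$ have bidegrees $(0)[i]$, $(j)[a+3j-1]$ and $(j)[a+3j]$.
\end{cor}
\begin{proof}
The case $b=0$ is \cite[Proposition 5.4]{T}. By \cite[Theorem 4.4]{Vo} there is a triangle
$$\X_C(1)[2]\to M(C)\to\X_C\xrightarrow{\ \delta\ }\X_C(1)[3],$$
whose first arrow factors through the fundamental class. By the computation of Orlov, Vishik and Voevodsky (see \cite{Y}), $H(\X_C)=H(T)\oplus H^>$, where $H^>=L_2[\delta]\cdot\gamma\oplus L_2[\delta]\cdot\delta$ and $\gamma$ has bidegree $(1)[2]$.

The octahedron axiom gives a triangle $\Y_C(1)[2]\to\X_C\to R$. Its first arrow, followed by $\delta$, is the twist of the boundary $\Y_C\to\X_C[1]$. So the first arrow maps $\delta H^>$ isomorphically onto $H(\Y_C(1)[2])$, and $H(R)\cong H(\X_C)/\delta H^>$. Hence the fibre $K$ of $R\to T$ has $H(K)=L_2\cdot\gamma\oplus L_2\cdot\delta$.

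The motive $K$ vanishes wherever $C$ has a point, so $K\cong K\otimes\Y_C$. Since $C(E)\neq\emptyset$, we get $K\otimes N\cong K[1]$ and $K\otimes R\cong K(1)[3]$. Thus there are triangles
$$K(b-1)[a+3b-3]\to N^{\otimes a}\otimes R^{\otimes b}\to N^{\otimes a}\otimes R^{\otimes b-1}.$$
The cohomology of the first term lies in bidegrees $(w)[p]$ with $p-w\in\{a+2b-1,a+2b\}$. By induction, that of the last term has $p-w\leq a+2b-2$. So the boundary maps vanish, and the resulting sequence splits over $K^M(k)/2$.
\end{proof}

We now show that the hypothesis of Theorem \ref{split} cannot be weakened, whichever invertible motives are allowed.

\begin{thm}\label{sharp}
The following conditions are equivalent:\\
1) $\dim h_{an}\leq2$;\\
2) $M(BU(h))$ is a direct sum of invertible motives;\\
3) $M(BU(h))$ is a direct sum of invertible motives with $\Z/2$-coefficients.
\end{thm}
\begin{proof}
Theorem \ref{split} shows that 1) implies 2), and 2) clearly implies 3). Assume 3), and suppose that $h=r\HF\perp\la b_1,\dots,b_t\ra$ with $\la b_1,\dots,b_t\ra$ anisotropic and $t\geq3$. We work with $\Z/2$-coefficients. Let $Q$ be the projective quadric of $\widetilde{h_{an}}$ and put $\Y=\Y_Q$. By Springer's theorem, Lemma \ref{iso} applies to $Q$.

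The motive $P$ of Lemma \ref{hyp} is compact and, up to twist and shift, a summand of $M(BU(h))$. So it is a summand of a finite sum of invertible motives. These have endomorphism ring $\Z/2$, so $P$ is itself a sum of invertible motives by the Krull-Schmidt theorem. By Corollary \ref{ei}, over every extension $F/k$ we have
$$\Hom(P_F,T)=\Hom((R_C)_F,T)=\Z/2.$$
The generator is defined over $k$; call it $u$. It is non-zero on exactly one of the invertible summands of $P$, so it factors as
$$P\to I\xrightarrow{\ v\ }T$$
with $I$ invertible.

We first show that $v_F$ is an isomorphism whenever $Q(F)\neq\emptyset$. In this case $h_F$ contains $(r+1)\HF$. (If $E\otimes F$ is split, all forms of the same dimension are isometric.) By 1) of Theorem \ref{main} we have $\Gamma_1(h)_F\cong\Gamma_1(h_F)$. So Lemma \ref{hyp} over $F$ shows that $T(2r+2)[4r+4]$ is a summand of $\Gamma_1(h)_F$. This summand has no non-zero maps to $e_1,\dots,e_{2r+1}$, so $T$ is a summand of $P_F$. The projection onto it must be $u_F$. Hence $v_F$ is a split epimorphism, and it is an isomorphism because $I_F$ is indecomposable. Consequently $K=\Cone(v)$ satisfies $K\cong K\otimes\Y$.

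Next we determine $I\otimes\Y$. The quadrics of the subforms $\la b_1,\dots,b_j\ra$ lie in $Q$, so \eqref{loc} gives $f_j\otimes\Y\cong\Y(2j-3)[4j-5]$. By 1) of Lemma \ref{iso},
$$P\otimes\Y\cong\bigoplus_{j=2}^t\Y(2j-3)[4j-5],$$
and there are no non-zero maps between different summands. The object $I\otimes\Y$ has endomorphism ring $\Z/2$, so it is one of these summands. The conic $C$ lies in $Q$, so the composite $R_C\to P\to I\to T$ stays non-zero after tensoring with $\Y$, by 2) of Lemma \ref{iso}. Thus $I\otimes\Y$ receives a non-zero map from $f_2\otimes\Y$, and
$$I\otimes\Y\cong\Y(1)[3].$$

It follows that $K$ is the cone of a map $\Y(1)[3]\to\Y$, and that $K\otimes I\cong K(1)[3]$. The dual of $v$ is identified with $v\otimes I^{-1}$, so $K^\vee\cong K\otimes I^{-1}[-1]\cong K(-1)[-4]$. By 3) of Lemma \ref{iso},
$$\Hom(T,K)=\Hom(K^\vee,T)=\Hom(K,T(1)[4])=0.$$
Therefore $v$ is a split epimorphism, hence an isomorphism. This gives $\Y(1)[3]\cong\Y$, which contradicts 1) of Lemma \ref{iso}.
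\end{proof}

\section{Applications to Hermitian forms}

Although $M(BU(h))$ is not a sum of invertible motives in general, it always becomes a sum of Tate motives away from the anisotropic part of $h$. The bidegrees which occur record the Witt index.

\begin{prop}
Take $\Z/2$-coefficients and let $h$ have Witt index $r$. Let $Z$ be smooth and projective, with all closed points of even degree, and suppose that $\Spec E$ and the quadric of $\widetilde{h_{an}}$ map to $Z$. Then $M(BU(h))\otimes\Y_Z$ is the direct sum of the motives $\Y_Z(w)[p]$, where $(w)[p]$ runs over the bidegrees of all monomials in $n$ variables of bidegrees
$$(2i)[4i],\quad1\leq i\leq r,\qquad\text{and}\qquad(2i-1)[4i-1],\quad1\leq i\leq n-r.$$
In particular, $M(BU(h))$ determines the dimension and the Witt index of $h$.
\end{prop}
\begin{proof}
Diagonalise $h$ with its hyperbolic planes first. We have $N\otimes\Y_Z\cong\Y_Z[1]$. By Corollary \ref{ei} and \eqref{loc}, the motives $e_i\otimes\Y_Z$ are the twists of $\Y_Z$ by the listed bidegrees. If $h$ is hyperbolic, we conclude by Theorem \ref{split}. Otherwise the classes $c_i$ with $i\leq2r+1$ extend by Lemma \ref{hyp}. For $2r<i<j$, the obstruction groups $\Hom(e_j\otimes\Y_Z,e_i\otimes\Y_Z[1])$ vanish by 1) of Lemma \ref{iso}. So Proposition \ref{mono} applies after tensoring with $\Y_Z$.

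To compare two forms, take for $Z$ the disjoint union of $\Spec E$ and their two anisotropic quadrics. The motives $\Y_Z(w)[p]$ are compact in the localisation. By 1) of Lemma \ref{iso}, they are pairwise non-isomorphic and have endomorphism ring $\Z/2$. So their multiplicities are determined by the Krull-Schmidt theorem, and these determine the bidegrees of the variables.
\end{proof}

Our last application concerns the torsor of isometries between two forms. When one of them is split, its motive modulo $2$ is described in \cite[Proposition 8.6]{T}.

\begin{prop}
Let $h$ and $h'$ be non-degenerate hermitian forms of dimension $n$, and let $X$ be the $U(h)$-torsor of isometries from $h'$ to $h$. Then $M(X)\in\DM(k)$ is an iterated extension of the motives $\Lambda^m(h)\otimes\X_X$, for $0\leq m\leq n$.
\end{prop}
\begin{proof}
If a graded module vanishes in degrees less than $m$, the map \eqref{triv} is an isomorphism in degree $m$, so its fibre vanishes in degrees at most $m$. The same holds for right modules. By iteration, $M(U(h))$ is, as a right module over itself, an iterated extension of the trivial modules $\Lambda^m(h)$. Tensor this filtration with $M(X)$ over $M(U(h))$. Since $X$ is a torsor, the bar construction of $U(h)$ acting on $X$ is the \v{C}ech simplicial scheme of $X$. Thus $T\otimes_{M(U(h))}M(X)\cong\X_X$, which gives the result.
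\end{proof}

\end{document}
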